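# The obstacle problem with rough coefficients: Dini, square-Dini and Sobolev conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the free boundary of $\operatorname{div}(A\nabla u)=f\chi_{\{u>0\}}$, $u\ge0$. We prove Caffarelli's structure theorem, for both the regular and the singular set, when $A$ and $f$ have Dini mean oscillation. Under a square-Dini condition we prove that the free boundary is rectifiable and has locally finite $\mathcal H^{n-1}$ measure. Both conditions are sharp. For coefficients in $W^{1,p}$ with $1<p\le n$, the free boundary has locally finite measure, and a $C^1$ stratification holds outside a set of dimension at most $n-p$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open, $n\ge2$. Throughout, $A$ is a measurable symmetric matrix field and $f$ is a measurable function, with
$$\Lambda^{-1}I\le A\le\Lambda I,\qquad \Lambda^{-1}\le f\le\Lambda .$$
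We consider solutions $u\in H^1_{\rm loc}(\Omega)$ of
$$u\ge0,\qquad \operatorname{div}(A\nabla u)=f\chi_{\{u>0\}}. \tag{1.1}$$
If $w$ minimizes $\int A\nabla w\cdot\nabla w+2hw$ above an obstacle $\psi$, then $u=w-\psi$ solves (1.1) with $f=h-\operatorname{div}(A\nabla\psi)$; see [AF, §2].

Let $\Gamma=\Omega\cap\partial\{u>0\}$ and $u_{x,r}(y)=r^{-2}u(x+ry)$. A *blow-up* at $x\in\Gamma$ is a locally uniform limit of $u_{x,r}$ along a sequence $r\to0$. We say that $x$ is

- *regular*, $x\in\mathrm{Reg}$, if $u_{x,r}\to\frac{c_x}2(y\cdot\nu_x)_+^2$ as $r\to0$, with $c_x>0$ and $|\nu_x|=1$;
- *singular*, $x\in\mathrm{Sing}$, if $u_{x,r}\to\frac12y\cdot Q_xy$ as $r\to0$, with $0\ne Q_x\ge0$.

Put $\Sigma_k=\{x\in\mathrm{Sing}:\dim\ker Q_x=k\}$. Let $\Gamma^k$ be the set of $x\in\Gamma$ at which no blow-up is translation invariant along a $(k+1)$-dimensional subspace. Then $\Sigma_k\subset\Gamma^k$ and $\Gamma^{n-1}=\Gamma$.

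Write $A_{x,r}$ and $f_{x,r}$ for averages over $B_r(x)$, and set
$$\omega_q(x,r)=\Big(\operatorname*{avg}_{B_r(x)}\big(|A-A_{x,r}|^q+|f-f_{x,r}|^q\big)\Big)^{1/q},\qquad \omega=\omega_2 .$$
The data have *Dini mean oscillation* (DMO) if $\int_0\bar\omega(r)\,dr/r<\infty$ for every compact $K\subset\Omega$, where $\bar\omega(r)=\sup_{x\in K}\omega_1(x,r)$.

This class strictly contains the Dini continuous functions [DK]. It also contains the functions $a$ whose gradient lies in the Lorentz space $L^{n,1}$. Indeed, by Poincaré's inequality their mean oscillation is at most $Cr|\nabla a|^{**}(|B_r|)$.

### Previous results

For smooth data, Caffarelli [C2] proved that $\Gamma=\mathrm{Reg}\cup\mathrm{Sing}$, that Reg is a hypersurface, and that $\Sigma_k$ lies locally in a $k$-dimensional $C^1$ manifold. Finer results for the Laplacian are in [CSV, FS].

The structure theorem was extended to Lipschitz $A$ in [FGS1]. Focardi, Geraci and Spadaro [FGS2] proved it for $A\in W^{1,p}$, $p>n$, when the modulus of continuity of $f$ satisfies $\int_0\omega_f(r)|\log r|^a\,dr/r<\infty$. They need $a>2$ for the regular set and $a\ge1$ for the singular set.

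The weakest hypothesis on $A$ under which I know the theorem is Hölder continuity, with $f$ Hölder as well. This is due to Andreucci and Focardi [AF]. They also prove Weiss' formula for Dini data and Monneau's formula for double-Dini data.

For $A=I$, Blank [B] showed that Dini continuity of $f$ is the sharp condition for Reg to be $C^1$. Also for $A=I$, Monneau [M2] obtained pointwise expansions under an $L^p$-Dini condition, with a quantitative estimate at singular points under a double-Dini condition. For VMO data, Blank and Hao [BH2] proved Reifenberg flatness near points where the contact set has positive density.

Local finiteness of $\mathcal H^{n-1}(\Gamma)$ goes back to [C1]; see also [CLRT]. Those proofs differentiate the equation. I do not know of an earlier proof even for Hölder data.

### New results

**Theorem A.** *If $A$ and $f$ have Dini mean oscillation, then $\Gamma=\mathrm{Reg}\cup\mathrm{Sing}$, and the following hold.*

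1. *Reg is relatively open in $\Gamma$ and is a $C^1$ hypersurface. Locally its normal has modulus of continuity $C\varpi$, where, for some $\alpha=\alpha(n)>0$ and $r_0>0$,*
$$\varpi(r)=r^\alpha+\int_0^{r_0}\min\{1,(r/s)^\alpha\}\,\bar\omega(s)\frac{ds}s .$$
2. *$Q_x$ is continuous on Sing. Near each point of $\Sigma_k$, the whole of Sing lies in a $k$-dimensional $C^1$ manifold.*
3. *$\Gamma$ has locally finite $\mathcal H^{n-1}$ measure.*

This contains the free boundary statements of [FGS2] and [AF]. The next theorem assumes no regularity of the data.

**Theorem B.** *There is $C=C(n,\Lambda)$ such that the following hold.*

1. *If $B_{8R}(x_0)\subset\Omega$ and $0<r\le R$, then any set $E\subset\Gamma\cap B_R(x_0)$ can be covered by*
$$C\Big(\frac Rr\Big)^{n-1}\exp\Big(C\sup_{x\in E}\int_r^R\omega(x,s)^2\frac{ds}s\Big)$$
*balls of radius $r$.*
2. *For $0\le k\le n-1$, the set $\{x\in\Gamma^k:\int_0\omega(x,s)^2\,ds/s<\infty\}$ is countably $k$-rectifiable. For $k=0$ it is countable.*

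Thus, if $\int_0\omega(x,s)^2ds/s$ is locally bounded, then $\Gamma$ is rectifiable and has locally finite $(n-1)$-dimensional upper Minkowski content. If only $\omega\le\delta$, then $\dim\Gamma\le n-1+C\delta^2$.

**Theorem C.** *Let $1<p\le n$ and $A\in W^{1,p}_{\rm loc}$. Let $f$ be Dini continuous or in $W^{1,p}_{\rm loc}$.*

1. *The set $\Gamma\setminus(\mathrm{Reg}\cup\mathrm{Sing})$ has Hausdorff dimension at most $n-p$. Reg is covered by countably many $C^1$ hypersurfaces, and $\Sigma_k$ by countably many $k$-dimensional $C^1$ manifolds.*
2. *$\Gamma$ has locally finite $(n-1)$-dimensional upper Minkowski content. In particular, it has locally finite $\mathcal H^{n-1}$ measure, and $\{u=0\}$ has locally finite perimeter.*

**Theorem D (sharpness).** *Let $\sigma:(0,\infty)\to(0,1]$ be nondecreasing, with $\sigma(0+)=0$ and $t^{-1/4}\sigma(t)$ nonincreasing.*

1. *Suppose $\int_0\sigma\,dt/t=\infty$, and let $1\le k\le n-1$. There is a solution with $f=1$ and $A$ of modulus $C\sigma$ such that the blow-up at $0\in\Gamma$ is not unique, $\Gamma\setminus\{0\}=\Sigma_k$, and near $0$ the set $\Gamma$ lies in no $k$-dimensional $C^1$ manifold. For $k=n-1$ the same holds with Reg in place of $\Sigma_k$. If $\sigma(t)=1/\log(e^4/t)$ for $t\le1$, then $\nabla A\in L^{n,q}$ for every $q>1$.*
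2. *Suppose $\int_0\sigma^2dt/t=\infty$. There is a solution with $A=I$ and $f$ of modulus $C\sigma$ whose free boundary does not have locally finite $\mathcal H^{n-1}$ measure.*

So Theorem A holds for $\nabla A\in L^{n,1}$ and fails for $\nabla A\in L^{n,q}$, $q>1$. Adding dummy variables to the first example shows that the bound $n-p$ in Theorem C is attained for integers $2\le p\le n$.

### Method and credit

At each dyadic scale we replace $u$ by a solution of the constant coefficient problem. Along this sequence, Weiss' energy [W] is monotone up to an error that is *quadratic* in $\omega$ (§3).

At singular points (§4) we use the quadratic projection of [ASW] and compare it with nonnegative matrices, in the spirit of [M1]. Chen, Feng, Li and Wang [CFLW] use this argument for a constant coefficient problem. We give a discrete version that tolerates summable errors.

In §6 we control the flatness of $\Gamma$ by the defect of homogeneity, following an idea of Naber and Valtorta [NV]. We then obtain the packing bound from the entropy of a heat flow, in place of a Reifenberg theorem and a covering argument.

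Unless stated otherwise, $c$ and $C$ depend only on $n$ and $\Lambda$.

## 2. Comparison with constant coefficients

### Basic estimates

If $B_{2r}(x)\subset\Omega$, the Harnack, De Giorgi and Caccioppoli inequalities give, for some $\gamma>0$,
$$\sup_{B_r(x)}u+r^\gamma[u]_{C^\gamma(B_r(x))}+r\Big(\operatorname*{avg}_{B_r(x)}|\nabla u|^2\Big)^{1/2}\le C\big(u(x)+r^2\big). \tag{2.1}$$
We also have nondegeneracy [BH1]:
$$\sup_{B_r(x)}u\le cr^2\quad\Longrightarrow\quad u=0\text{ in }B_{r/2}(x). \tag{2.2}$$
To see this, test (1.1) with $\eta^2u$ to get $\int\eta^2u\le C\int|\nabla\eta|^2u^2$. By the local maximum principle, $m(s)=s^{-2}\sup_{B_s(z)}u$ then satisfies $m(s/2)\le Cm(s)^2$. So $m(s)\le1/C$ forces $u(z)=0$.

By (2.2) and the local maximum principle, $\operatorname{avg}_{B_r(x)}u\ge cr^2$ for $x\in\Gamma$.

If $A$ is DMO, then on each compact set there is $C_*$ with
$$|\nabla u|^2\le C_*u\quad\text{a.e.} \tag{2.3}$$
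Indeed, let $u(z)>0$ and let $r$ be a small fixed multiple of $\sqrt{u(z)}$. By (2.1), $u_{z,r}$ is bounded in $H^1(B_4)$. Its right-hand side is bounded, so it is the divergence of a field bounded in $C^{1/2}$. The gradient estimate of [DK, §2.2] therefore bounds $|\nabla u_{z,r}(0)|$. The constant there depends on $A$ only through ellipticity and an upper bound for $t\mapsto\int_0^t\bar\omega\,ds/s$. Such a bound is preserved by the rescaling.

### Model solutions

A *model solution* is a solution of (1.1) with $A=I$ and $f=1$. We use the following classical facts [PSU]. Model solutions satisfy interior $C^{1,1}$ estimates and are closed under locally uniform limits. The nonzero 2-homogeneous ones, which we call *cones*, form the two families
$$\mathbb H=\{\tfrac12(y\cdot e)_+^2:|e|=1\},\qquad \mathbb P=\{\tfrac12y\cdot Py:P\ge0,\ \operatorname{tr}P=1\}.$$

For two model solutions, Kato's inequality gives $\Delta|v-w|\ge|\chi_{\{v>0\}}-\chi_{\{w>0\}}|$. Hence
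$$\|v-w\|_{L^\infty(B_3)}+\|\nabla(v-w)\|_{L^2(B_3)}+\|\chi_{\{v>0\}}-\chi_{\{w>0\}}\|_{L^1(B_3)}\le C\|v-w\|_{L^1(B_4)}, \tag{2.4}$$
and similarly for other pairs of concentric balls.

**Lemma 2.1.** *Let $u$ solve (1.1) in $B_8$ with $u(0)=0$. Let $v$ be the model solution in $B_4$ with $v-u\in H^1_0(B_4)$. Then $v\le C$ and*
$$\|u-v\|_{L^1(B_4)}\le C\big(\|A-I\|_{L^2(B_4)}+\|f-1\|_{L^1(B_4)}\big).$$
*If (2.3) holds in $B_4$, the $L^2$ norm may be replaced by the $L^1$ norm, with $C$ depending also on $C_*$.*

*Proof.* The bound on $v$ follows from (2.1) and the maximum principle.

For $y\in B_4$ with $u(y)>0$, put $\ell(y)=c\sqrt{u(y)}$. If $c$ is small, (2.1) gives $\ell(y)\le1$ and
$$u\ge u(y)/2\ \text{ on }B_{\ell(y)}(y),\qquad \operatorname*{avg}_{B_{\ell(y)}(y)}|\nabla u|^2\le Cu(y).$$
Vitali's covering lemma, applied to the balls $B_{\ell(y)/5}(y)$, yields
$$\int_{B_4\cap\{u>0\}}\frac{|\nabla u|^2}u\le C. \tag{2.5}$$

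Put $w=u-v$, $m=\chi_{\{u>0\}}-\chi_{\{v>0\}}$ and $V=|m|/(|w|+\varepsilon)$. Where $m\neq0$ we have $m=\operatorname{sign}w$. So $Vw\to m$ boundedly as $\varepsilon\to0$. On $\{u>0\}$ either $m=0$ or $w=u$, so $V\le1/u$ there.

Let $\phi\in H_0^1(B_4)$ solve $-\Delta\phi+V\phi=\operatorname{sign}w$. The maximum principle gives $|\phi|\le(16-|y|^2)/(2n)$. If $u(y)>0$, apply the gradient estimate for Poisson's equation with radius $\rho=\min\{\ell(y),4-|y|\}$:
$$|\nabla\phi(y)|\le\frac C\rho\sup_{B_\rho(y)}|\phi|+C\rho\Big(1+\frac1{u(y)}\Big)\le\frac C{\sqrt{u(y)}} .$$
The equations for $\phi$, $u$ and $v$ give
$$\int|w|=\int(Vw-m)\phi+\int(I-A)\nabla u\cdot\nabla\phi-\int_{\{u>0\}}(f-1)\phi .$$
Letting $\varepsilon\to0$,
$$\int_{B_4}|w|\le C\int_{B_4\cap\{u>0\}}\Big(|A-I|\frac{|\nabla u|}{\sqrt u}+|f-1|\Big).$$
Now use (2.5) and Cauchy–Schwarz, or use (2.3). ∎

### The sequence attached to a point

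After translating and dilating, assume $B_8\subset\Omega$ and $x\in\Gamma\cap B_1$. For $j\ge0$ put
$$r_j=2^{-j},\qquad \kappa=\frac1{4\Lambda},\qquad T_j=\Big(\frac{A_{x,r_j}}{f_{x,r_j}}\Big)^{1/2},\qquad u_j(y)=\frac{u(x+\kappa r_jT_jy)}{(\kappa r_j)^2}.$$
Let $\delta_j=\omega(x,r_j)$. In the proof of Theorem A(1)–(2) we take instead $\delta_j=\omega_1(x,r_j)$, and constants may then depend on $C_*$.

Since $\omega_q(x,r)\le C\omega_q(x,r')$ for $r\le r'\le2r$, we have $\delta_{j+1}\le C\delta_j$. For the same reason, sums of $\delta_j$ or $\delta_j^2$ are controlled by the corresponding integrals in $ds/s$.

The function $u_j$ solves (1.1) in $B_8$ with data $A_{x,r_j}^{-1/2}AA_{x,r_j}^{-1/2}$ and $f/f_{x,r_j}$, evaluated at $x+\kappa r_jT_jy$. Also $\kappa T_jB_4\subset B_1$. So Lemma 2.1 gives model solutions $v_j\le C$ in $B_4$ with
$$\|u_j-v_j\|_{L^1(B_4)}\le C\delta_j. \tag{2.6}$$

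Define
$$Sv(y)=4v(y/2),\qquad Zv=y\cdot\nabla v-2v .$$
The formulas for $u_{j+1}$ and $Su_j$ differ only in that $T_{j+1}$ replaces $T_j$, and $|T_{j+1}-T_j|\le C\delta_j$. Interpolate linearly between these two positive matrices and use the gradient bound in (2.1). This gives $\|u_{j+1}-Su_j\|_{L^1(B_4)}\le C\delta_j$. By (2.6) and (2.4),
$$\|v_{j+1}-Sv_j\|_{L^\infty(B_3)}+\|\chi_{\{v_{j+1}>0\}}-\chi_{\{Sv_j>0\}}\|_{L^1(B_3)}\le C\delta_j. \tag{2.7}$$

To return to the original coordinates we use
$$u_{x,s}(y)=\lambda^{-2}u_j(\lambda T_j^{-1}y),\qquad s=\lambda\kappa r_j,\quad \tfrac1{2\Lambda}<\lambda\le\tfrac1\Lambda. \tag{2.8}$$
Here $\lambda T_j^{-1}$ maps $B_1$ into $B_1$ and has bounded inverse. Every $s\le\kappa/\Lambda$ has this form for exactly one $j$.

## 3. Weiss' formula with a quadratic error

For a model solution $v$ in $B_4$, let
$$W(v,s)=s^{-n-2}\int_{B_s}(|\nabla v|^2+2v)-2s^{-n-3}\int_{\partial B_s}v^2 .$$
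Weiss' identity [W] states that $\partial_sW=2s^{-n-4}\int_{\partial B_s}(Zv)^2$. It does not require $v(0)=0$. Define
$$\mathcal W(v)=\int_0^2s^{n+3}(2-s)W(v,s)\,ds,\qquad d(v)=\|(2-|y|)Zv\|_{L^2(B_2)},\qquad \mathcal E=\mathcal W-\tfrac18d^2 .$$

Write $\|\cdot\|$ for the norm of $L^\infty(B_2)$. By the $C^{1,1}$ estimate, $\mathcal E$ is bounded and uniformly continuous for this norm on any bounded family of model solutions in $B_4$.

For a cone $U$, integration by parts gives $W(U,s)=\int_{B_1}U$. So there is $\theta>0$ with $\mathcal E=\theta$ on $\mathbb H$ and $\mathcal E=2\theta$ on $\mathbb P$.

**Proposition 3.1.** *For every $j\ge0$,*
$$\mathcal E(v_{j+1})+\tfrac18d(v_j)^2\le\mathcal E(v_j)+C\delta_j^2 . \tag{3.1}$$
*In particular, $\sum_{j\le J}d(v_j)^2\le C+C\sum_{j\le J}\delta_j^2$.*

*Proof.* Since $W(Sv,s)=W(v,s/2)$, Weiss' identity and Fubini's theorem give
$$\mathcal W(v)-\mathcal W(Sv)=2\int_{B_2}\frac{(Zv)^2}{|y|^{n+4}}\int_{|y|}^{\min\{2|y|,2\}}s^{n+3}(2-s)\,ds\,dy\ge\tfrac14d(v)^2 . \tag{3.2}$$

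Now let $v,w$ be model solutions. Since $(1-\Delta w)(v-w)=v\chi_{\{w=0\}}\ge0$, convexity and integration by parts give
$$\int_{B_s}(|\nabla v|^2+2v)-\int_{B_s}(|\nabla w|^2+2w)\ge2\int_{\partial B_s}(v-w)\,\partial_\nu w .$$
Using $v^2-w^2=2w(v-w)+(v-w)^2$, we get
$$W(w,s)-W(v,s)\le2s^{-n-3}\int_{\partial B_s}\big((w-v)Zw+(w-v)^2\big).$$
Integrating in $s$,
$$\mathcal W(w)-\mathcal W(v)\le Cd(w)\|w-v\|+C\|w-v\|^2\le\tfrac18d(w)^2+C\|w-v\|^2 .$$
Take $w=v_{j+1}$ and $v=Sv_j$, and combine with (2.7) and (3.2). ∎

Nondegeneracy and (2.6) give $\int_{B_1}v_j\ge c-C\delta_j$. Compactness and the classification of cones therefore imply
$$\operatorname{dist}(v_j,\mathbb H\cup\mathbb P)\to0\quad\text{uniformly as }\ d(v_j)+\delta_j\to0. \tag{3.3}$$
If $\sum\delta_j^2<\infty$, then (3.1) shows that $d(v_j)\to0$ and that $\Theta=\lim\mathcal E(v_j)$ exists. By (3.3), $\Theta\in\{\theta,2\theta\}$.

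## 4. Convergence under the Dini condition

We first record a standard improvement of flatness. Put
$$h_{e,a}=\tfrac12(y\cdot e-a)_+^2,\qquad \mathrm{Ex}(v)=\inf_{|e|=1,\ a\in\mathbb R}\|v-h_{e,a}\|_{L^\infty(B_1)} .$$
Note that $Sh_{e,a}=h_{e,2a}$. If $v$ is close to $\mathbb H$, the infimum is attained and the optimal $a$ is small.

**Lemma 4.1.** *There is $\ell=\ell(n)\in\mathbb N$ such that $\mathrm{Ex}(S^\ell v)\le\frac12\mathrm{Ex}(v)$ for every model solution $v$ sufficiently close to $\mathbb H$.*

*Proof.* Suppose this fails, for an $\ell$ fixed below, along a sequence $v^i$ approaching $\mathbb H$. Then $0<\varepsilon_i:=\mathrm{Ex}(v^i)\to0$. After rotations, the optimal functions are $h^i=h_{e_n,a_i}$ with $a_i\to0$.

The functions $w_i=(v^i-h^i)/\varepsilon_i$ are bounded by 1 in $B_1$. By (2.4) they are bounded in $H^1_{\rm loc}(B_1)$. A subsequence converges in $L^1(B_1)$ to some $w\in H^1_{\rm loc}(B_1)$.

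On compact subsets of $B_1\cap\{y_n>0\}$, $w_i$ is eventually harmonic. On compact subsets of $B_1\cap\{y_n<0\}$, it eventually vanishes, by (2.2). So $w$ is zero in the lower half ball, and harmonic in the upper half ball with zero trace on $\{y_n=0\}$. By odd reflection there are $b\in\mathbb R$ and $\beta\perp e_n$ with
$$|w-(y_n)_+(b+\beta\cdot y)|\le C(n)|y|^3\quad\text{in }B_{1/2}.$$

Let $\tilde h^i=h_{e,a}$ with $e=(e_n+\varepsilon_i\beta)/|e_n+\varepsilon_i\beta|$ and $a=a_i-\varepsilon_ib$. Then $(\tilde h^i-h^i)/\varepsilon_i\to(y_n)_+(b+\beta\cdot y)$ uniformly in $B_1$. Since $|v^i-\tilde h^i|$ is subharmonic, for $\rho=2^{-\ell}\le1/4$ we get
$$\limsup_i\frac{\mathrm{Ex}(S^\ell v^i)}{\varepsilon_i}\le\limsup_i\frac{C(n)}{\varepsilon_i\rho^2}\operatorname*{avg}_{B_{2\rho}}|v^i-\tilde h^i|\le C(n)\rho .$$
For large $\ell$ this is a contradiction. ∎

**Proposition 4.2.** *Suppose $\sum\delta_j<\infty$. Then $v_j$ converges in $\|\cdot\|$ to a cone $U_x$.*

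*Moreover, for every $\eta>0$ there is $\varepsilon>0$, independent of $x$ and $m$, with the following property. Let $U$ be a cone with*
$$\|v_m-U\|+\sum_{j\ge m}\delta_j\le\varepsilon,\qquad \mathcal E(U)\le\Theta. \tag{4.1}$$
*Then $\Theta=\mathcal E(U)$ and $\|v_j-U\|\le\eta$ for all $j\ge m$. If $U\in\mathbb H$, then also, with $\alpha=1/\ell$,*
$$\|v_j-U_x\|_{L^\infty(B_1)}\le C2^{-\alpha(j-m)}+C\sum_{i\ge m}\min\{1,2^{-\alpha(j-i)}\}\,\delta_i . \tag{4.2}$$

*Proof.* By §3, (4.1) holds for some $U$ once $m$ is large. So we may assume (4.1) throughout. We write $o(1)$ for quantities that tend to zero with $\varepsilon$, uniformly in $j\ge m$.

**Step 1: the energy is pinched.** We have $\mathcal E(v_m)=\mathcal E(U)+o(1)$ and $\Theta\ge\mathcal E(U)$. Summing (3.1) from $m$ to $j$, and from $j$ to $\infty$, gives
$$\mathcal E(v_j)=\mathcal E(U)+o(1),\qquad d(v_j)=o(1).$$
Hence $\Theta=\mathcal E(U)$. By (3.3), the distance from $v_j$ to the family containing $U$ is $o(1)$, and it tends to $0$ as $j\to\infty$. Cones are homogeneous, so it suffices to prove convergence and closeness on $B_1$.

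**Step 2: the case $U\in\mathbb H$.** Put $X_j=\mathrm{Ex}(v_j)=o(1)$, attained at $(e_j,a_j)$. By (2.7), $\|v_{j+\ell}-S^\ell v_j\|\le C\delta_j$. So Lemma 4.1 gives $X_{j+\ell}\le\frac12X_j+C\delta_j$. Iterating and summing,
$$\sum_{i\ge j}(X_i+\delta_i)\le o(1)\,2^{-\alpha(j-m)}+C\sum_{i\ge m}\min\{1,2^{-\alpha(j-i)}\}\,\delta_i . \tag{4.3}$$

For small $a,a'$ we have $|e-e'|+|a-a'|\le C\|h_{e,a}-h_{e',a'}\|_{L^\infty(B_1)}$, as one sees by comparing square roots on $B_{1/8}(3e/4)$. Thus (2.7) gives
$$|e_{j+1}-e_j|+|a_{j+1}-2a_j|\le C(X_j+X_{j+1}+\delta_j).$$
So $e_j$ converges to some $e_\infty$. Since the $a_j$ are bounded, $|a_j|\le\sum_{i\ge j}2^{j-i-1}|a_{i+1}-2a_i|$. It follows that
$$\|v_j-h_{e_\infty,0}\|_{L^\infty(B_1)}\le C\sum_{i\ge j}(X_i+\delta_i).$$
With (4.3), this proves convergence and (4.2). The right side is $o(1)$, including for $j=m$, so $\|v_j-U\|=o(1)$.

**Step 3: the case $U\in\mathbb P$.** Put
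$$Y(y)=y\otimes y-\frac{|y|^2}nI,\qquad M(v)=\frac In+c_n\int_{\partial B_1}vY .$$
Choose $c_n>0$ so that $M(\frac12y\cdot Py)=P$ for every symmetric $P$ of trace one.

The entries of $Y$ are harmonic and 2-homogeneous. For a model solution $v$, Green's formula gives
$$\frac d{ds}\Big(s^{-n-3}\int_{\partial B_s}vY\Big)=s^{-n-3}\int_{B_s}Y\Delta v=-s^{-n-3}\int_{B_s\cap\{v=0\}}Y .$$
Hence $M(Sv)-M(v)=\int_{\{v=0\}}\zeta Y$, where $\zeta=0$ outside $B_1$ and
$$\zeta(y)=c_n\int_{\max\{|y|,1/2\}}^1s^{-n-3}ds\quad\text{in }B_1 .$$
Define
$$M_j=M(v_j),\qquad N_j=\int_{\{v_j=0\}}\zeta\;y\otimes y\ \ge0,\qquad \tau_j=\operatorname{tr}N_j,\qquad \lambda_j=\int_{\{v_j=0\}}\zeta\ \ge\tau_j .$$
By (2.7),
$$\Big|M_{j+1}-M_j-N_j+\frac{\tau_j}nI\Big|\le C\delta_j. \tag{4.4}$$
The weight $\zeta$ is constant on $B_{1/2}$. So (2.7) also gives
$$\lambda_j\le16\tau_j+\zeta(0)\,|\{v_j=0\}\cap B_{1/4}|\le16\tau_j+2^{-n}\lambda_{j+1}+C\delta_j .$$
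Therefore, for every $J$,
$$\sum_{j=m}^J\lambda_j\le C\sum_{j=m}^J\tau_j+C. \tag{4.5}$$

By Step 1, $v_j$ is $o(1)$-close to $\mathbb P$. Hence $\lambda_j=o(1)$ and $\|v_j-\frac12y\cdot M_jy\|=o(1)$. In particular $y\cdot M_jy=o(1)$ on $\{v_j=0\}\cap B_1$, so $|M_j:N_j|\le o(1)\lambda_j$.

Let $P\ge0$ have trace one. Since $M_j-P$ is trace free, (4.4) gives
$$|M_{j+1}-P|^2-|M_j-P|^2\le-2\,P:N_j+o(1)\lambda_j+C\delta_j . \tag{4.6}$$

First take $P=I/n$, so that $P:N_j=\tau_j/n$. Summing (4.6) and using (4.5) gives $\sum_{j\ge m}\lambda_j\le C$. By (4.4), $M_j$ converges. Since $\operatorname{dist}(v_j,\mathbb P)\to0$, so does $v_j$.

Next take $P=D^2U$. Since $P:N_j\ge0$, summing (4.6) gives
$$|M_j-P|^2\le|M_m-P|^2+o(1)\sum_{i\ge m}\lambda_i+C\varepsilon=o(1).$$
Thus $\|v_j-U\|=o(1)$. ∎

## 5. Proof of Theorem A

Suppose $\sum\delta_j<\infty$ at $x$. Then $T_j$ converges to some $T_x$, with $|T_j-T_x|\le C\sum_{i\ge j}\delta_i$. Put $u_x=U_x\circ T_x^{-1}$. With $s$ and $j$ related as in (2.8), estimate (2.6) gives
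$$\|u_{x,s}-u_x\|_{L^1(B_1)}\le C\|v_j-U_x\|_{L^\infty(B_1)}+C\sum_{i\ge j}\delta_i . \tag{5.1}$$
By (2.1) and scaling, $u_{x,s}\to u_x$ locally uniformly. So $x$ is regular if $\Theta=\theta$ and singular if $\Theta=2\theta$.

**Proposition 5.1.** *Let $G\subset\Gamma$ be compact, and suppose that*
$$\sup_{x\in G}\int_0^r\omega(x,s)\frac{ds}s\to0\quad\text{as }r\to0 .$$
*If $A$ is DMO, $\omega_1$ may replace $\omega$. Then $G\subset\mathrm{Reg}\cup\mathrm{Sing}$, and:*

1. *$G\cap\mathrm{Reg}$ is open in $G$. Near each of its points, $G$ lies in a $C^1$ hypersurface with normal $\nu_x$ at $x\in G$.*
2. *$Q_x$ is continuous on $G\cap\mathrm{Sing}$. Near each point of $G\cap\Sigma_k$, the set $G\cap\mathrm{Sing}$ lies in a $k$-dimensional $C^1$ manifold.*

*Proof.* Fix $x_0\in G$ and $\eta>0$. Let $\varepsilon\le\eta$ be as in Proposition 4.2. For fixed $m$, the matrix $T_m$ and the function $u_m\in L^1(B_4)$ depend continuously on $x$.

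Choose $m$ large. By (2.6) and (2.4), the first condition in (4.1) then holds with $U=U_{x_0}$ for all $x\in G$ near $x_0$. The second condition is automatic if $x_0$ is regular. It also holds if $x$ is singular.

Proposition 4.2 now shows that $G\cap\mathrm{Reg}$ is open in $G$. Let $G_0$ be the set of points of $G$ of the same type as $x_0$. For $x\in G_0$ near $x_0$, we have $\|v_j-U_{x_0}\|\le\eta$ for $j\ge m$, and $|T_x-T_{x_0}|\le C\eta$. By (5.1) and equicontinuity,
$$u_{x,s}\to u_{x_0}\ \text{ uniformly on }\overline B_1\quad\text{as }(x,s)\to(x_0,0),\ x\in G_0. \tag{5.2}$$

Put $J_x=\nu_x^T$ at regular points and $J_x=Q_x$ at singular points. By (5.2), $J_x$ is continuous on $G_0$.

Let $x\ne x'$ in $G_0$ tend to $x_0$, and write $x'-x=se$ with $|e|=1$. Then $u_{x,s}(e)=u_{x',s}(-e)=0$. By (5.2), $u_{x_0}(\pm e)\to0$, and so $J_{x_0}e\to0$. Since $x_0$ is arbitrary,
$$J_x(x'-x)=o(|x'-x|)$$
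uniformly on compact subsets of $G\cap\mathrm{Reg}$, and uniformly on the compact set $G\cap\mathrm{Sing}$.

Whitney's extension theorem gives a $C^1$ map $F$ with $F=0$ and $DF=J_x$ on $G_0$ near $x_0$. The rank of $DF(x_0)$ is $1$ if $x_0$ is regular, and $n-k$ if $x_0\in\Sigma_k$. Apply the implicit function theorem to that many components of $F$ with independent gradients. ∎

*Proof of Theorem A.* Apply Proposition 5.1 to the intersections of $\Gamma$ with closed balls. This gives the decomposition and (2).

Near a regular point $x_0$, $\Gamma$ lies in a $C^1$ hypersurface. The hypersurface divides a small neighbourhood into two connected open sets that do not meet $\Gamma$. On each of them, either $u>0$ or $u\equiv0$. By convergence to the blow-up and (2.2), we have $u(x_0+s\nu_{x_0})>0=u(x_0-s\nu_{x_0})$ for small $s>0$. So $u$ is positive on one side and zero on the other, and $\Gamma$ coincides locally with the hypersurface.

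For $x,x'\in\Gamma$ near $x_0$, put $s=4|x-x'|$. By (4.2) and (5.1), the functions $u_x$ and $u_{x'}(\cdot-(x'-x)/s)$ differ by at most $C\varpi(s)$ in $L^1(B_{1/8}(\nu_{x_0}/2))$. On this ball both are quadratic polynomials. Hence their Hessians $c_x\nu_x\otimes\nu_x$ and $c_{x'}\nu_{x'}\otimes\nu_{x'}$ differ by at most $C\varpi(s)$. This proves (1).

Finally, $\omega^2\le C\omega_1$, so (3) follows from Theorem B, which we prove next. ∎

## 6. Proof of Theorem B

Assume $B_8\subset\Omega$. Let $\mathcal T$ be the set of 1-Lipschitz functions on $\mathbb R^n$ that vanish outside $B_1$. For $x\in\Gamma\cap B_1$ and $s\le3$, define
$$D(x,s)=\sup_{\varphi\in\mathcal T}\int\varphi\,Zu_{x,s}.$$
By (2.1), $D\le C$.

The operator $Z$ commutes with linear changes of variables. Use (2.8), write $u_j=v_j+(u_j-v_j)$, and integrate by parts in the second term. By (2.6), this gives $D(x,s)\le C(d(v_j)+\delta_j)$. Proposition 3.1 therefore yields, for $r\le1$,
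$$\int_r^3D(x,s)^2\frac{ds}s\le C+C\int_r^1\omega(x,s)^2\frac{ds}s. \tag{6.1}$$
If $\int_0\omega(x,s)^2ds/s<\infty$, it also yields $D(x,s)\to0$ as $s\to0$. In that case every blow-up at $x$ is 2-homogeneous.

For $U\in L^1(B_1)$ put
$$K(U)=\Big\{-\int U\nabla\varphi:\varphi\in\mathcal T\Big\}\subset\mathbb R^n .$$
This set is compact, convex and symmetric. It depends continuously on $U$ in the Hausdorff distance. A vector $e$ is orthogonal to $K(U)$ exactly when $\partial_eU=0$ in $B_1$.

Call $U$ *$(k,\varepsilon)$-nondegenerate* if there are orthonormal vectors $e_1,\dots,e_{n-k}$ with $\varepsilon e_i\in K(U)$. This is a closed condition. We will use the following observation.

$(*)$ *Let $\mathcal F\subset L^1(B_1)$ be compact, with $\dim\operatorname{span}K(U)\ge n-k$ for all $U\in\mathcal F$. Then, for some $\varepsilon>0$, all functions in a neighbourhood of $\mathcal F$ are $(k,\varepsilon)$-nondegenerate.*

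Indeed, near each $U\in\mathcal F$ the sets $K$ contain $n-k$ bounded vectors with Gram determinant bounded below. Their symmetric convex hull contains an $(n-k)$-dimensional ball of fixed radius.

**Lemma 6.1.** *Let $z\in\Gamma\cap B_1$, $s\le1$ and $\xi\in K(u_{z,s})$. There is $a\in\mathbb R$ such that*
$$\Big|\xi\cdot\frac{x-z}s-a\Big|\le(t/s)^{n+3}D(x,t)$$
*whenever $x\in\Gamma\cap B_1$ and $s+|x-z|\le t\le3$.*

*Proof.* Write $\xi=\int\varphi\nabla u_{z,s}$ with $\varphi\in\mathcal T$, and put $a=\int\varphi\,Zu_{z,s}$. The function $\tilde\varphi(y)=\frac st\varphi\big(\frac{x-z+ty}s\big)$ belongs to $\mathcal T$. Changing variables,
$$a-\xi\cdot\frac{x-z}s=\int\varphi\Big[\Big(y-\frac{x-z}s\Big)\cdot\nabla u_{z,s}-2u_{z,s}\Big]=(t/s)^{n+3}\int\tilde\varphi\,Zu_{x,t}.\qquad∎$$

**Proposition 6.2.** *Let $0<r\le1$ and $0<\varepsilon\le1$. Let $F\subset\Gamma\cap B_1$ consist of $N\ge1$ points at mutual distance at least $r$. Suppose $u_{x,s}$ is $(k,\varepsilon)$-nondegenerate for all $x\in F$ and $r\le s\le1$. Then*
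$$\log(Nr^k)\le C\varepsilon^{-2}\Big(1+\max_{x\in F}\int_r^1\omega(x,s)^2\frac{ds}s\Big).$$

*Proof.* Put
$$G_t(y)=(2\pi t)^{-n/2}e^{-|y|^2/(2t)},\qquad \rho_t(y)=\frac1N\sum_{x\in F}G_t(y-x),\qquad H(t)=-\int\rho_t\log\rho_t .$$
Since $\partial_t\rho=\frac12\Delta\rho$, integration by parts and Bochner's formula give the classical identities (see, for example, [V])
$$H'=\frac12\int\rho_t|\nabla\log\rho_t|^2\ge0,\qquad H''=-\frac12\int\rho_t|D^2\log\rho_t|^2 .$$
There are no boundary terms, because $\rho_t$ has Gaussian decay and the derivatives of $\log\rho_t$ grow at most polynomially.

Fix $y\in\mathbb R^n$ and $t=s^2\in[r^2,1]$. Consider the probability weights $\pi_x=G_t(y-x)/(N\rho_t(y))$ on $F$, and let $\mathrm{Cov}$ be their covariance matrix. Direct differentiation gives
$$D^2\log\rho_t(y)=-t^{-1}I+t^{-2}\,\mathrm{Cov}.$$

Let $z$ be a point of $F$ nearest to $y$. Choose orthonormal $e_1,\dots,e_{n-k}$ with $\varepsilon e_i\in K(u_{z,s})$. Keeping only the corresponding diagonal entries,
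$$|D^2\log\rho_t(y)|^2\ge\frac{n-k}{t^2}-\frac2{t^3}\sum_ie_i\cdot\mathrm{Cov}\,e_i .$$

For $x\in F$ we have $|x-z|\le\min\{2|x-y|,2\}$. So Lemma 6.1 applies with radius $\min\{s+2|x-y|,3\}$. A variance is at most the mean square deviation from any constant. Hence
$$e_i\cdot\mathrm{Cov}\,e_i\le\frac t{\varepsilon^2}\sum_{x\in F}\pi_x\Big(1+\frac{2|x-y|}s\Big)^{2n+6}D\big(x,\min\{s+2|x-y|,3\}\big)^2 .$$
The right side no longer involves $z$ or $e_i$. Multiply by $\rho_t(y)$, integrate, and substitute $y=x+sw$ in each term. This gives
$$-H''(t)\ge\frac{n-k}{2t^2}-\frac{g(t)}{t^2}, \tag{6.2}$$
where
$$g(s^2)=\frac n{\varepsilon^2N}\sum_{x\in F}\int G_1(w)(1+2|w|)^{2n+6}D\big(x,\min\{s(1+2|w|),3\}\big)^2dw .$$
For $L\ge1$,
$$\int_r^1D(x,\min\{Ls,3\})^2\frac{ds}s\le\int_r^3D(x,s)^2\frac{ds}s+C\log L .$$
So (6.1) implies
$$\int_{r^2}^1g(t)\frac{dt}t\le C\varepsilon^{-2}\Big(1+\max_{x\in F}\int_r^1\omega(x,s)^2\frac{ds}s\Big). \tag{6.3}$$

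By Taylor's formula, $H'(1)\ge0$ and (6.2),
$$H(1)-H(r^2)\ge-\int_{r^2}^1(t-r^2)H''(t)\,dt\ge(n-k)\log\frac1r-\frac n2-\int_{r^2}^1g(t)\frac{dt}t .$$
The second moment of $\rho_1$ is bounded, so $H(1)\le C$. The points of $F$ are $r$-separated, so $\rho_{r^2}\le C/(Nr^n)$. Thus $H(r^2)\ge\log(Nr^n)-C$. Together these give
$$\log(Nr^k)\le C+\int_{r^2}^1g(t)\frac{dt}t,$$
and (6.3) concludes the proof. ∎

*Proof of Theorem B(1).* Rescale to $B_R(x_0)=B_1$. Consider all rescalings $u_{x,s}$, with $x\in\Gamma\cap B_1$ and $s\le1$, of all solutions in $B_8$ with the given $\Lambda$. By (2.1) their closure in $C(\overline B_1)$ is compact. Its elements vanish at $0$ and have supremum at least $c$, so none is constant.

By $(*)$, they are all $(n-1,\varepsilon)$-nondegenerate for some $\varepsilon=\varepsilon(n,\Lambda)$. Apply Proposition 6.2 to a maximal $r$-separated subset of $E$. ∎

*Proof of Theorem B(2).* Let $x\in\Gamma^k$ satisfy the square-Dini condition. Its blow-ups are homogeneous, so invariance in $B_1$ implies invariance in $\mathbb R^n$. Hence $(*)$ applies to the compact set of blow-ups at $x$. So, for some $\varepsilon>0$, $u_{x,s}$ is $(k,\varepsilon)$-nondegenerate for all small $s$.

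After a countable decomposition and rescaling, it therefore suffices to treat the set $E$ of points $x\in\Gamma\cap\overline B_{1/2}$ such that
$$\int_0^1\omega(x,s)^2\frac{ds}s\le\frac1\varepsilon\quad\text{and}\quad u_{x,s}\text{ is $(k,\varepsilon)$-nondegenerate for all }s\le1 .$$
This set is compact, by Fatou's lemma. Constants may now depend on $\varepsilon$.

If $k=0$, Proposition 6.2 shows that $E$ is finite. If $k\ge1$, let $\mu=\mathcal H^k|_E$. Proposition 6.2, rescaled to $B_s(z)$, gives $\mu(B_s(z))\le Cs^k$ for $z\in E$ and $s\le1/2$.

Apply Lemma 6.1 with $t=2s$ and $\xi=\varepsilon e_i$, $1\le i\le n-k$. It gives an affine $k$-plane $L$ with $\operatorname{dist}(x,L)\le CsD(x,2s)$ for all $x\in E\cap B_s(z)$. Thus
$$\beta(z,s)^2:=\inf_Ls^{-k-2}\int_{B_s(z)}\operatorname{dist}(x,L)^2d\mu(x)\le Cs^{-k}\int_{B_s(z)}D(x,2s)^2d\mu(x).$$
By Fubini's theorem, the bound on $\mu$, and (6.1),
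$$\int\!\!\int_0^{1/2}\beta(z,s)^2\frac{ds}s\,d\mu(z)\le C\int\!\!\int_0^1D(x,s)^2\frac{ds}s\,d\mu(x)<\infty .$$
Azzam and Tolsa [AT] proved that a measurable set $E$ with $\mathcal H^k(E)<\infty$ is $k$-rectifiable if $\int_0\beta(z,s)^2ds/s<\infty$ for $\mathcal H^k$-a.e. $z\in E$. This completes the proof. ∎

## 7. Proof of Theorem C

The statements are local, so assume $\overline B_8\subset\Omega$. If $f\in W^{1,p}_{\rm loc}$, put $g=|\nabla A|+|\nabla f|$ and $\sigma=0$. Otherwise put $g=|\nabla A|$ and let $\sigma$ be a Dini modulus of $f$. Constants may now depend on $p$ and $\sigma$.

The data are bounded, so Poincaré's inequality gives
$$\omega(x,s)^2\le C\sigma(s)^2+C\Big(s^{p-n}\int_{B_s(x)}g^p\Big)^{1/p}. \tag{7.1}$$

**Part (1).** Let $\mathcal N$ be the set of $x\in B_1$ such that
$$\limsup_{s\to0}s^{p-n-\varepsilon}\int_{B_s(x)}g^p>0\quad\text{for every }\varepsilon\in(0,1).$$
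The density theorem for integrable functions [EG, §2.4.3] gives $\mathcal H^{n-p+\varepsilon}(\mathcal N)=0$ for each such $\varepsilon$. So $\dim\mathcal N\le n-p$.

By (7.1), $(\Gamma\cap\overline B_{1/2})\setminus\mathcal N$ is covered by the compact sets
$$G_i=\{x\in\Gamma\cap\overline B_{1/2}:\ \omega(x,s)\le i(\sigma(s)+s^{1/i})\text{ for all }s\le1\},\qquad i\in\mathbb N .$$
Proposition 5.1 applies to each of them, and (1) follows.

**Part (2).** Put $\gamma=(p-1)/2$ and $r=2^{-m}$. Call $j\in\{0,\dots,m\}$ *bad for $x$* if $j=0$ or
$$\int_{B_{2^{-j}}(x)}g^p>2^{-j(n-1-\gamma)} .$$
Let $E_j$ be the set of $x\in\Gamma\cap B_1$ whose largest bad index is $j$.

For $j\ge1$, take a maximal $2^{-j}$-separated subset of $E_j$. The balls of radius $2^{-j}$ about its points cover $E_j$ and have bounded overlap. So their number is at most $C2^{j(n-1-\gamma)}\int_{B_2}g^p$. The set $E_0$ is covered by $B_1$.

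For $x\in E_j$ and $r\le s\le2^{-j-1}$, (7.1) gives $\omega(x,s)^2\le C\sigma(s)^2+Cs^{\gamma/p}$. Hence $\int_r^{2^{-j}}\omega(x,s)^2ds/s\le C$.

By Theorem B(1), the part of $E_j$ in each of the balls above is covered by $C(2^{-j}/r)^{n-1}$ balls of radius $r$. Since $\sum_j2^{-j\gamma}<\infty$, the set $\Gamma\cap B_1$ is covered by
$$Cr^{1-n}\Big(1+\int_{B_2}g^p\Big)$$
balls of radius $r$. This bounds the Minkowski content and the Hausdorff measure. A set whose boundary has locally finite $\mathcal H^{n-1}$ measure has locally finite perimeter. ∎

## 8. Proof of Theorem D

Spiralling examples for the regular set go back to [B], and lacunary series are a classical source of nonrectifiable curves [P].

We use an elementary fact. Suppose $a$ vanishes on a closed set and satisfies $|a|+\varrho|\nabla a|\le C\sigma(\varrho)$ off it, where $\varrho$ is the distance to the set. Then $a$ has modulus of continuity $C\sigma$. To see this, treat the cases $|x-x'|\le\varrho(x)/2$ and $|x-x'|>\varrho(x)/2$ separately.

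**Part (1).** Let $J$ generate the rotations of the $(x_1,x_n)$-plane. Put
$$\vartheta(r)=\int_r^1\sigma(t)\frac{dt}t,\qquad \Phi(x)=e^{\vartheta(|x|)J}x,\qquad \hat x=\frac x{|x|}.$$
Then $D\Phi=e^{\vartheta J}\big(I-\sigma(|x|)\,J\hat x\otimes\hat x\big)$. Since $J\hat x\perp\hat x$, $\Phi$ is a volume preserving bi-Lipschitz map of $B_1$. Set
$$A=D\Phi^{-1}D\Phi^{-T}=(I+\sigma J\hat x\otimes\hat x)(I+\sigma J\hat x\otimes\hat x)^T .$$
Because $0\le t\sigma'\le\sigma/4$, we have $|A-I|+|x||\nabla A|\le C\sigma(|x|)$. So $A$ has modulus $C\sigma$. For $\sigma=1/\log(e^4/t)$, the same bound gives $\nabla A\in L^{n,q}$ for all $q>1$.

Take
$$U=\frac{x_{k+1}^2+\dots+x_n^2}{2(n-k)},\qquad\text{or}\qquad U=\tfrac12(x_n)_+^2\ \text{ with }k=n-1.$$
By a change of variables, $u=U\circ\Phi$ solves (1.1) with $f=1$, and $\Gamma=\Phi^{-1}(\mathbb R^k\times\{0\})$. Away from $0$, $\Phi$ is a $C^1$ diffeomorphism, so the points of $\Gamma\setminus\{0\}$ have the stated type.

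As $r\to0$, we have $\vartheta(r)\to\infty$, while $\vartheta(r|y|)-\vartheta(r)\to0$ locally uniformly for $y\ne0$. Hence every $U\circ e^{tJ}$, $t\in\mathbb R$, is a blow-up at $0$. Moreover $e_1,\dots,e_k$ and $e_n$ are all limits of $x/|x|$ with $x\in\Gamma$, $x\to0$. So no $k$-dimensional $C^1$ manifold contains $\Gamma$ near $0$.

**Part (2).** It suffices to treat $n=2$ and add dummy variables. On the unit disc $\mathbb D$, put
$$b(z)=\varepsilon\sum_{j\ge1}\sigma(4^{-j})z^{2^j},\qquad \Psi(z)=\int_0^ze^{b},\qquad t=1-|z|^2 .$$
We have $\sigma(4^{-j})\le\sigma(t^2)\max\{1,(2^jt)^{-1/2}\}$ and $|z|\le e^{-t/2}$. Summing the series gives
$$t|b'|+t^2|b''|\le C\varepsilon\,\sigma(t^2). \tag{8.1}$$
For small $\varepsilon$, Becker's criterion [P] shows that $\Psi$ maps $\mathbb D$ conformally onto a bounded Jordan domain $\mathcal O$. Let $\varrho$ be the distance from $\Psi(z)$ to $\partial\mathcal O$. By Koebe's theorems, $\varrho$ is comparable to $t|\Psi'|$, and $t|\Psi'|\ge ct^2$.

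Set $u=0$ and $f=1$ outside $\mathcal O$. In $\mathcal O$ define
$$u(\Psi(z))=\tfrac18t^2|\Psi'(z)|^2,\qquad f=\Delta u .$$
A direct computation gives
$$f(\Psi(z))=1-2t-2t\operatorname{Re}(zb')+\tfrac12t^2|b'|^2 .$$
By (8.1) and $t\le C\sigma(t^2)$,
$$|f-1|+\varrho|\nabla f|\le C\sigma(t^2)\le C\sigma(\varrho).$$
So $f$ has modulus $C\sigma$, and $\frac12\le f\le2$ in a neighbourhood $\Omega$ of $\partial\mathcal O$.

In $\mathcal O$ we have $0<u\le C\varrho^2$. Interior estimates give $|\nabla u|\le C\varrho$ and $|D^2u|\le C$. Thus $u\in C^{1,1}(\mathbb R^2)$, and $D^2u=0$ a.e. outside $\mathcal O$. Hence $u$ solves (1.1) in $\Omega$ with $A=I$, and $\Gamma=\partial\mathcal O$.

Suppose $\mathcal H^1(\partial\mathcal O)<\infty$. By the theorem of F. and M. Riesz [P], $\Psi'$ lies in the Hardy space $H^1$. So it has finite nonzero radial limits almost everywhere. The lacunary series $\operatorname{Re}b=\log|\Psi'|$ is then Abel summable almost everywhere.

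A lacunary series that is Abel summable on a set of positive measure has square summable coefficients [Z, Ch. V, §6]. Thus $\sum\sigma(4^{-j})^2<\infty$, which contradicts $\int_0\sigma^2dt/t=\infty$. ∎
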